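# Compositions of standard maps: the sharp strong law, and limit theorems at square-root growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compositions of standard-like maps with coefficients $L_n\uparrow\infty$. Almost every orbit equidistributes for every admissible composition if and only if $\sum 1/(nL_n^2)<\infty$. The functional central limit theorem holds when $L_n^2/(n\log n)\to\infty$; for $L_n=n^p$ this lowers the known condition from $p>56$ to $p>1/2$. For the standard map with a fixed large coefficient $L$ we prove the invariance principle up to time $L^{2+c}$, in place of $o(L^{1/4})$. This gives the diffusion limit in the scattering-by-resonance regime left open by Blumenthal, De Simoi and Zhang.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $m$ be area on $\mathbb T^2$, and let $1\le L_1\le L_2\le\dots\to\infty$. A sequence of $C^2$ maps $f_n:\mathbb T\to\mathbb T$ is *admissible* if there are constants $K_0,K_1,M_0$ and nonempty sets $\mathcal C_n$ of at most $M_0$ points with
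$$|f_n'|+|f_n''|\le K_0L_n,\qquad |f_n'(x)|\ge K_1^{-1}L_n\operatorname{dist}(x,\mathcal C_n).\tag{H}$$
These conditions follow from Blumenthal's hypotheses (H1)–(H3) in [B]. The main example is the standard family $f_n(x)=2x+L_n\sin2\pi x$. Put
$$F_n(x,y)=(f_n(x)-y,\,x),\qquad F^n=F_n\circ\dots\circ F_1,\qquad S_n=\sum_{j=0}^{n-1}\phi\circ F^j .$$
For $\phi$ of mean zero let
$$\sigma^2=\int\phi^2\,dm+2\int\phi(x,z)\phi(z,y)\,dx\,dy\,dz.$$
The *invariance principle* is the statement that, under $m$, the linearly interpolated path $t\mapsto S_{Nt}/\sqrt N$ converges in law in $C[0,1]$ to $\sigma$ times standard Brownian motion.

### Previous results

Blumenthal [B] proved a strong law, a central limit theorem and decay of correlations for Hölder observables. For fixed $L$, Blumenthal, De Simoi and Zhang [BDZ] improved his correlation bound $nL^{-1/7}$ and proved a central limit theorem, both for $C^1$ functions of $x$. To my knowledge these remain the best results; see the recent account in [DFO]. Positive metric entropy of the standard map was proved in 2026 [O, S], but it does not by itself give limit theorems for $m$.

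The table takes $L_n=n^p$ and quotes [B] in its best case, Lipschitz observables. Our exponents do not depend on the Hölder exponent.

| | Previously | Here |
|---|---|---|
| Strong law | $p>28$ [B] | $\sum 1/(nL_n^2)<\infty$ (sharp) |
| Central limit theorem | $p>56$ [B] | $p>1/2$ |
| Correlations | $n^{-(p-4)/13}$ [B] | $n^{1-2p+\varepsilon}$ |
| Correlations, fixed $L$ | $nL^{-3/4}+L^{-1/2}$ [BDZ] | $nL^{-2+\varepsilon}$ for $n\ge n_0$ |
| Central limit theorem, fixed $L$ | $N=o(L^{1/4})$ [BDZ] | $N\le L^{2+c}$ |

### New results

**Theorem 1 (sharp strong law).**

(a) If $\sum 1/(nL_n^2)<\infty$ and $(f_n)$ is admissible, then for almost every initial point, $S_n/n\to\int\phi\,dm$ for all continuous $\phi$.

(b) If $\sum 1/(nL_n^2)=\infty$, there is a smooth admissible sequence for which this fails almost everywhere, with $\phi(x,y)=\cos2\pi y$.

For $L_n\asymp(\log n)^q$ the condition is exactly $q>1/2$.

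**Theorem 2 (invariance principle).**

(a) If $L_n^2/(n\log n)\to\infty$ and $(f_n)$ is admissible, the invariance principle holds for every Hölder $\phi$ of mean zero.

(b) If $\liminf L_n^4/n=0$, there is a smooth admissible sequence for which $S_N/\sqrt N$ is not tight, with $\phi=\cos2\pi y$.

Write $\operatorname{Cor}_n(\phi,\psi)=\left|\int\phi\cdot\psi\circ F^n\,dm-\int\phi\,dm\int\psi\,dm\right|$.

**Theorem 3 (correlations).** Let $\alpha,\kappa\in(0,1]$. There are $C,n_0$, depending only on $\alpha,\kappa$ and the constants in (H), such that
$$\operatorname{Cor}_n(\phi,\psi)\le C\|\phi\|_{C^\alpha}\|\psi\|_{C^\alpha}\;n\,L_{\lceil\kappa n/4\rceil}^{-2+\kappa}\qquad(n\ge n_0).$$

**Theorem 4 (finite windows).** Consider finite sequences satisfying (H), with fixed constants and all $L_j\ge L\ge2$.

(a) With $\alpha,\kappa,C,n_0$ as in Theorem 3, for $n\ge n_0$,
$$\operatorname{Cor}_n(\phi,\psi)\le C\|\phi\|_{C^\alpha}\|\psi\|_{C^\alpha}(n\log L+L^\kappa)L^{-2}.$$

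(b) The invariance principle holds for Hölder $\phi$ of mean zero as $N\to\infty$ with $NL^{-2}\log L\to0$. The maps may depend on $N$.

**Theorem 5 (beyond time $L^2$).** There is $c>0$ such that, for the standard map $f_n(x)=2x+L\sin2\pi x$, the invariance principle holds for Hölder $\phi$ of mean zero as $L,N\to\infty$ with $N\le L^{2+c}$.

**Corollary 6.** Let $\tau\ge2/(2+c)$. Iterate
$$(x,w)\mapsto(x+\varepsilon^{-\tau}\sin2\pi x+\varepsilon^{-1-\tau}w,\ \ w+\varepsilon\sin2\pi x)$$
from a uniform point of $\mathbb T\times[a,b]$, where $a<b$. Then $w_{\lfloor\varepsilon^{-2}\rfloor}-w_0$ converges in law to $\mathcal N(0,1/2)$ as $\varepsilon\to0$.

In [BDZ] this is proved for $\tau>8$. The case $\tau=1$, which models scattering by resonance, is left open there.

Theorems 1–4 use only classical results. Theorem 5 also uses one estimate from the preprints [O, S], stated in §9. For $\tau>1$, Corollary 6 does not need it. I do not determine the exact threshold for the central limit theorem: the range $1/4\le p\le1/2$ remains open.

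### Method and credit

Theorem 1(a) comes from counting orbit segments with prescribed endpoints, using the coding of the anti-integrable limit [AA].

For the other positive results we show that adding small noise hardly changes the law of a long orbit (§5), and then prove mixing for the resulting Markov chain (§6). The first step only needs a bound on the inverse Hessian of the action. That bound survives isolated visits to the critical region, which accounts for the scale $L^{-2}$.

The link between the Hessian and hyperbolicity is from [AMB]. Noisy standard maps were studied in [BXY]. The use of nearly horizontal curves and the independent limit process follow [B, BDZ].

## 2. Preliminaries

Fix $K\ge1$. Let $\mathcal A(L)$ be the class of $C^2$ circle maps $f$ having a nonempty set $\mathcal C$ of at most $K$ points such that, with $d=\operatorname{dist}(\cdot,\mathcal C)$,
$$|f'|\ge Ld,\qquad d\,|f''|\le K|f'|.$$
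This class is invariant under adding constants and grows as $L$ decreases. After dividing the $L_n$ by $K_1$, which affects only constants, (H) gives $f_n\in\mathcal A(L_n)$.

Constants $C$ may depend on the constants in (H) and on parameters declared fixed, but not on $L$ or the maps. From §5 on, $L$ exceeds a constant of the same kind.

Write $z_j=F^jz_0=(x_{j+1},x_j)$. Then
$$x_{j+1}+x_{j-1}=f_j(x_j).$$
This recurrence keeps its form under time reversal. By area preservation each $z_j$ is uniform under $m$. Put $v_j=f_j'(x_j)$, $d_j=\operatorname{dist}(x_j,\mathcal C_j)$ and $J_j=\partial x_j/\partial x_1$, so that
$$J_0=0,\qquad J_1=1,\qquad J_{j+1}=v_jJ_j-J_{j-1}.\tag{2.1}$$

**Lemma 2.1.** Let $f\in\mathcal A(L)$, let $U$ be an interval on which $d\ge\rho>0$, and lift $f|_U$ to $\mathbb R$. For every $y\in\mathbb R$,
$$\sum_{n\in\mathbb Z}\sup\{|f'(x)|^{-1}:x\in U,\ f(x)\in[y+n,y+n+1)\}\le|U|+\frac C{L\rho},$$
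where $\sup\emptyset=0$.

*Proof.* Let $u=|f'|^{-1}\circ f^{-1}$ on $f(U)$, and $u=0$ elsewhere. Then $\int u=|U|$. Since $|f'|^{-1}\le1/(L\rho)$ and $|(1/f')'|\le K/(Ld^2)$, the total variation of $u$ is at most $C/(L\rho)$. On a unit interval, the supremum of $u$ is at most its integral plus its variation. Sum over the intervals. ∎

**Lemma 2.2.** If all the maps lie in $\mathcal A(L)$, $k\in\{j+1,j+2\}$ and $L^{-2}\le\theta\le1/2$, then
$$m\{d_jd_k\le\theta\}\le C\theta\log(1/\theta).$$

*Proof.* Given $x_j$, the point $x_{j+1}$ is uniform. By Lemma 2.1, $f_{j+1}$ pushes Lebesgue measure on $\{d_{j+1}\ge1/L\}$ to a measure of density at most $C$. So for both values of $k$,
$$m(d_k\le s\mid x_j)\le Cs\qquad(s\ge1/L).$$
If $d_j\le\sqrt\theta$ then $\theta/d_j\ge1/L$. Hence
$$m\{d_j\le\sqrt\theta,\ d_jd_k\le\theta\}\le C\int\min(1,\theta/d_j)\,dm\le C\theta\log(1/\theta).$$
The remaining case, $d_k\le\sqrt\theta$, follows by time reversal. ∎

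## 3. Proof of Theorem 1(a)

Partition $\mathbb T=[0,1)$ into $Q\ge3$ equal intervals, called cells. Given $B\ge3$, call a time $j\ge1$ *marked* if $L_jd_j<B$.

**Lemma 3.1.** For every $Q$ and $\eta>0$ there is $B$ with the following property. For all $i<k$, Borel sets $E,E'\subset\mathbb T$ and cells $I_j$,
$$m\{x_i\in E,\ x_k\in E',\ \text{each } j\in(i,k)\text{ is unmarked with }x_j\in I_j\}\le|E||E'|\,(e^\eta/Q)^{k-i-1}.$$

*Proof.* Take $i=0$. On this event (2.1) gives $|J_k|\ge\prod_{0<j<k}(|v_j|-1)$. Apply the area formula to $x_1\mapsto x_k$ with $x_0$ fixed. It then suffices to show, for fixed $x_0$ and $x_k$, that
$$\sum\ \prod_{0<j<k}(|v_j|-1)^{-1}\le(e^\eta/Q)^{k-1},\tag{3.1}$$
where the sum is over the orbit segments in the event with these endpoints.

Lift each $f_j$ to a real function on $[0,1)$. Code a segment by recording, for each $0<j<k$:

- the component of $I_j\cap\{L_jd_j\ge B\}$ containing $x_j$;
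- the integer $n_j=f_j(x_j)-x_{j-1}-x_{j+1}$.

Two segments with the same code coincide. Indeed, at an index maximizing $|x_j-x_j'|$ we get $B|x_j-x_j'|\le2|x_j-x_j'|$.

The cells and endpoints confine $x_{j-1}+x_{j+1}$ to a fixed interval $[y_j,y_j+1)$. Thus $f_j(x_j)\in[y_j+n_j,y_j+n_j+1)$. Sum over all codes, using Lemma 2.1 with $\rho=B/L_j$ on each of the at most $K+1$ components. The left side of (3.1) is at most
$$\Big[\frac B{B-1}\Big(\frac1Q+\frac CB\Big)\Big]^{k-1}.$$
Now take $B$ large. ∎

It suffices to prove the strong law for $\phi$ constant on products of cells, with $|\phi|\le1$ and mean zero. Fix $\varepsilon>0$ and choose $B$ for $\eta=\varepsilon^2/64$. Let $D_{ik}$ be the event that no time in $(i,k)$ is marked and $|S_k-S_i|>\varepsilon(k-i)$.

Suppose $k-i\ge4/\varepsilon$. On $D_{ik}$, the sum without its first and last terms exceeds $\varepsilon(k-i)/2$ in modulus, and it depends only on the cells of $x_{i+1},\dots,x_{k-1}$. For independent uniform cells this has probability at most $4e^{-2\eta(k-i)}$, by Hoeffding's inequality applied separately to the even and odd terms. Lemma 3.1 therefore gives
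$$m(D_{ik}\cap\{x_i\in E,\ x_k\in E'\})\le C|E||E'|e^{-\eta(k-i)}.\tag{3.2}$$
For $k-i<4/\varepsilon$, (3.2) follows by summing Lemma 3.1 over all cells and enlarging $C$.

Take $E=E'=\mathbb T$. By Borel–Cantelli, almost surely only finitely many $D_{ik}$ with $k-i\ge\sqrt k$ occur.

Next take for $E,E'$ the marked sets, which have length at most $C/L_i$. This gives
$$\int\sum_{1\le i<k}\frac{k-i}k\,\mathbf 1\{D_{ik},\ i\text{ and }k\text{ marked}\}\,dm\le C\sum_i\frac1{iL_i^2}<\infty.$$
By Kronecker's lemma, the total length of the intervals $[i,k)$ counted here with $k\le n$ is almost surely $o(n)$.

Cut $[0,n)$ at the marked times. Every piece except the first and last has both ends marked. By the last two paragraphs, the pieces on which $D_{ik}$ occurs have total length $o(n)$. Hence $\limsup|S_n|/n\le\varepsilon$ almost surely. ∎

## 4. Proof of Theorems 1(b) and 2(b)

Fix a smooth odd nondecreasing $\Theta$ with $\Theta(t)=t$ for $|t|\le1/2$ and for $|t|\ge20$, and with $\Theta=1$ on $[1,19]$. Define periodic functions $g_n,h_n$ by
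$$g_n'(x)=\Theta(L_n\sin2\pi x),\qquad h_n(x)=g_n(x+2/L_n)-g_n(2/L_n).$$
The $h_n$ satisfy (H), and also (H1)–(H3) of [B], with absolute constants. If $L_n\ge12$, then $h_n(x)=x$ for $|x|\le1/L_n$.

Choose $n_*\ge2$ with $L_{n_*}\ge12$, and partition $[n_*,\infty)$ into blocks $[a,b)$ of length at least 2. For each block choose three independent uniform elements of $\mathbb T$: a common value of $s_n$ for $a\le n<b$, and values $\omega_{a-1},\omega_a$. Set all other $s_n,\omega_n$ to zero, and put
$$f_n(x)=h_n(x-s_n)+s_{n-1}+s_{n+1}+\omega_n.$$
Every realization is admissible. Let $\mathbb P$ be the joint law of these choices and of $z_0\sim m$.

The sequence $y_n=x_n-s_n$ satisfies $y_{n+1}+y_{n-1}=h_n(y_n)+\omega_n$. So $(y_a,y_{a+1})$ is uniform and independent of the earlier $y_n$ and of all the $s_n$. Consequently $S_{n_*}$ and the block sums $S_b-S_a=\sum_{a\le n<b}\cos2\pi x_n$ are independent.

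The recurrence $y_{n+1}=y_n-y_{n-1}$ takes only the values $\pm y_a,\pm y_{a+1},\pm(y_{a+1}-y_a)$. Thus, if $|y_a|,|y_{a+1}|\le1/(2L_b)$, then $|y_n|\le1/L_b$ throughout the block. Requiring also that $s_a$ lie within $1/20$ of $0$, or of $1/2$, we obtain for each sign
$$\mathbb P\{\pm(S_b-S_a)\ge(b-a)/2\}\ge L_b^{-2}/10.\tag{4.1}$$

*Theorem 1(b).* Use the blocks $[2^k,2^{k+1})$. By Cauchy condensation, $\sum_kL_{2^k}^{-2}=\infty$. By (4.1) and independence, almost surely $S_{2^{k+1}}-S_{2^k}\ge2^{k-1}$ infinitely often, so $S_n/n\not\to0$. Fubini's theorem provides a realization for which this holds $m$-almost everywhere.

*Theorem 2(b).* Choose $N_0=n_*$ and $N_i\ge2N_{i-1}$ with $\rho_i=N_i^{1/4}/L_{N_i}\to\infty$. Put $\ell_i=\lceil\rho_i\sqrt{N_i}\rceil$, and cut $[N_{i-1},N_i)$ into blocks with lengths in $[\ell_i,2\ell_i]$. There are at least $\rho_iL_{N_i}^2/C$ of them.

Let $q(X)=\sup_t\mathbb P(t\le X\le t+\ell_i/2)$. The Kolmogorov–Rogozin inequality [R] states that $q(\sum X_k)\le C(\sum(1-q(X_k)))^{-1/2}$ for independent $X_k$. With (4.1) it gives
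$$\mathbb P(|S_{N_i}|\le\ell_i/4)\le C\rho_i^{-1/2}\to0.$$
By Fatou's lemma, $\liminf_i m\{|S_{N_i}|\le\ell_i/4\}=0$ for almost every realization. Since $\ell_i/\sqrt{N_i}\to\infty$, tightness fails. ∎

## 5. Adding noise without changing the law

Fix $f_1,\dots,f_N\in\mathcal A(L)$ with $N\ge2$. Give $\mathbb T^{N+2}$ and $\mathbb R^N$ the sup metric, and $N\times N$ matrices the corresponding operator norm. For $x=(x_0,\dots,x_{N+1})$ put
$$\Omega_j(x)=x_{j+1}+x_{j-1}-f_j(x_j),\qquad1\le j\le N.$$
For $\omega\in\mathbb R^N$, let $\mu_\omega$ be the law of the solution of $\Omega(x)=\omega$ with $(x_1,x_0)$ uniform. It is the law of an orbit of the maps $f_j+\omega_j$.

Let $H(x)=-\partial\Omega/\partial(x_1,\dots,x_N)$. This matrix is tridiagonal, with diagonal entries $v_j$ and off-diagonal entries $-1$. Write $G=H^{-1}$.

**Proposition 5.1.** Let $W:\mathbb T^{N+2}\to[0,1]$ have $\operatorname{Lip}W\le b$. Suppose that on its support $H$ is invertible, $\|G\|\le a$, and $|f_j''(x_j)G_{jj}|\le b$ for all $j$. Then for Lipschitz $g$,
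$$|\mu_\omega(Wg)-\mu_0(Wg)|\le a|\omega|\,(\operatorname{Lip}g+2Nb\|g\|_\infty),\tag{5.1}$$
$$|\mu_\omega(g)-\mu_0(g)|\le a|\omega|\,(\operatorname{Lip}g+4Nb\|g\|_\infty)+2\|g\|_\infty\,\mu_0(W<1).\tag{5.2}$$
If $g$ is $C^1$, the term $a|\omega|\operatorname{Lip}g$ may be replaced by $\sup_{\operatorname{supp}W}|X\cdot\nabla g|$, where $X=(0,-G\omega,0)$.

*Proof.* By mollification we may assume that $W$ and $g$ are $C^1$. This enlarges the support, and the constants $a,b$, arbitrarily little.

The map $x\mapsto(x_0,x_1,\Omega(x))$ is a volume-preserving $C^2$ diffeomorphism of $\mathbb T^{N+2}$. In these coordinates $X$ has components $(0,X_1,\omega)$, so
$$\operatorname{div}(WgX)=\partial_{x_1}(WgX_1)+\omega\cdot\nabla_\Omega(Wg).$$
Integrating over $(x_0,x_1)$ at $\Omega=t\omega$ gives
$$\frac d{dt}\mu_{t\omega}(Wg)=\mu_{t\omega}(\operatorname{div}(WgX)).$$
Now compute in the original coordinates. We have $|X|\le a|\omega|$. The identity $\partial_jG=-G(\partial_jH)G$ gives
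$$|\operatorname{div}X|=\Big|\sum_jf_j''(x_j)G_{jj}(G\omega)_j\Big|\le Nab|\omega|.$$
This proves (5.1). Taking $g=1$ in (5.1) bounds $\mu_\omega(1-W)$, and (5.2) follows. ∎

Let $\chi(t)=\min(1,(t-1)_+)$. For $16L^{-2}\le\theta\le1/4$ define
$$W_\theta=\chi\Big(\theta^{-1}\min_{1\le j<N}d_jd_{j+1}\Big).$$

**Lemma 5.2.** Proposition 5.1 applies to $W_\theta$ with $a=1/(L\theta)$ and $b=K/\theta$. Moreover $\mu_0(W_\theta<1)\le CN\theta\log(1/\theta)$. If $\omega_k=0$ whenever $|k-j|<p$, then on the support of $W_\theta$,
$$|(G\omega)_j|\le a\,\big(2/(L\sqrt\theta)\big)^p|\omega|.\tag{5.3}$$

*Proof.* Since $d_j\le1/2$, we have $\operatorname{Lip}W_\theta\le1/\theta$. On the support, $d_j\ge2\theta$, $|v_j|\ge2L\theta$ and $|v_jv_{j+1}|\ge L^2\theta$.

Let $V=\operatorname{diag}|v_j|$. Then $V^{-1/2}HV^{-1/2}$ is a diagonal matrix of signs plus a tridiagonal matrix of norm at most $2/(L\sqrt\theta)\le1/2$. The Neumann series gives $\|G\|\le a$, (5.3), and $|G_{jj}|\le2/|v_j|$. Hence $|f_j''G_{jj}|\le2K/d_j\le b$. The measure bound follows from Lemma 2.2. ∎

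We record two uses. Put $\epsilon_L=L^{-2}\log L$. The choice $\theta=16L^{-2}$ defines the *standard cutoff*, and gives
$$|\mu_\omega(g)-\mu_0(g)|\le L|\omega|\operatorname{Lip}g+CN\epsilon_L\|g\|_\infty\qquad(|\omega|\le L^{-5}).\tag{5.4}$$

Alternatively, take $\theta=L^{-1/3}$ and average (5.2) over $\omega\in[0,1]^N$. The average of $\mu_\omega$ is Lebesgue measure. So for fixed $N$, uniformly in the maps,
$$\mu_0\to\operatorname{Leb}_{\mathbb T^{N+2}}\quad\text{weakly as }L\to\infty.\tag{5.5}$$

## 6. Mixing of the noisy chain

The *$\delta$-chain* is the Markov chain $z_j=F_j(z_{j-1})+(\omega_j,0)$, where the $\omega_j$ are independent and uniform on $[-\delta,\delta]$. It preserves $m$, and we start it from $m$.

**Proposition 6.1.** Fix $\kappa\in(0,1]$ and put $\Lambda=L^{\kappa/10}$ and $\beta=L^{-2+\kappa}$. Let the maps lie in $\mathcal A(L)$, and let $e^{-\sqrt\Lambda}\le\delta\le1/L$. There is $r\le C\log(1/\delta)/\log L$ such that
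$$\mathbb E\,\big|\mathbb E(Y(z_{j+n})\mid z_j)\big|\le\beta$$
for all $j$, all $n\ge r$, and all measurable $Y$ with $|Y|\le1$ and $\int Y\,dm=0$.

*Proof.* Let $s=\lceil\log(1/\delta)/\log\Lambda\rceil$ and $T=2s+3$. Then $s\le\sqrt\Lambda$ and $\Lambda^s\ge1/\delta\ge L$.

Renumber time so that the chain starts at $z_{-1}=z$. Freeze $\omega_1,\dots,\omega_{2T}$ and absorb them into the maps. Then $x_0$ is fixed, and the noise $\omega_0$ makes $t=x_1$ uniform on an interval $I_0$ of length $2\delta$.

For a suitable constant $C_0$, call an interval $I\subset I_0$ *$(n,\ell)$-flat* if on $I$
$$J_n\ne0,\qquad|J_{n-1}|\le|J_n|/\Lambda,\qquad\operatorname{osc}_I\log|J_n|\le C_0n/\Lambda,\qquad\int_I|J_n|\,dt\ge\ell.$$
Its image under $t\mapsto(x_n,x_{n-1})$ is then a nearly horizontal curve of width at least $\ell$.

**Step 1: reaching width $\Lambda^5/L$.** Put $a_j=Ld_j$, so that $a_j\le|v_j|$. Call $t$ *good* if
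$$a_ia_j\ge\Lambda^8\quad\text{whenever }1\le i<j\le s+3\text{ and }j-i\le2.$$
Fix a good $t$, and evaluate $a_j,d_j,v_j$ there. Of any two indices at distance 1 or 2, at least one has $a_j\ge\Lambda^4$. So some $n\in\{s+2,s+3,s+4\}$ has $a_{n-2},a_{n-1}\ge\Lambda^4$. It follows that
$$a_1\cdots a_{n-1}\ge\Lambda^{4(n-1)},\qquad a_i^2a_{i+1}\cdots a_{n-1}\ge\Lambda^8\quad(1\le i<n).\tag{6.1}$$
For the first inequality, pair consecutive factors, possibly leaving $a_{n-1}$ over. The second is immediate for $i\ge n-2$. For $i\le n-3$, split off $(a_ia_{i+1})(a_ia_{i+2})$ and pair the rest in the same way.

Let $P_j=|v_1\cdots v_{j-1}|$. By (6.1), $|I_0|P_n\ge2$. So there is a dyadic subinterval $I\ni t$ of $I_0$ with $\Lambda^6/L\le|I|P_n<2\Lambda^6/L$. By (6.1) again,
$$|I|P_j\le2d_j/\Lambda^2\qquad(j<n).$$

We claim that $J_{j+1}/J_j=v_j(1+O(1/\Lambda))$ throughout $I$, uniformly for $j<n$. Assume this for the smaller indices. Then $|J_j|\le2P_j$, so $x_j$ moves by at most $d_j/\Lambda$ on $I$. Hence $f_j'(x_j)=v_j(1+O(1/\Lambda))$ on $I$. Also $|J_{j-1}/J_j|\le2/|v_{j-1}|\le2\Lambda^{-8}|v_j|$ for $j\ge2$, and $J_0=0$. The claim now follows from (2.1).

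Thus $I$ is $(n,\Lambda^5/L)$-flat. The maximal dyadic intervals obtained in this way are disjoint and cover all good $t$.

**Step 2: reaching width $\Lambda$.** Let $I$ be $(n,\ell)$-flat, with $n\le T$ and $\Lambda^5/L\le\ell\le1$. Cut the lifted interval $x_n(I)$ into pieces with lengths in $[\ell/(2\Lambda^2),\ell/\Lambda^2]$. Discard those that meet $\{d_n<\ell/\Lambda\}$. This removes a fraction at most $C/\Lambda$ of $I$.

On each remaining piece, $|f_n'|\ge\Lambda^4$ and $\log|f_n'|$ varies by at most $K/\Lambda$. By (2.1) the corresponding subinterval of $I$ is $(n+1,\Lambda\ell)$-flat.

Iterate up to time $T+1$, replacing $\ell$ by $\min(\ell,1)$ at each step. There are at least $s$ steps, so the final widths are at least $\Lambda$. After subdividing, we have disjoint $(T+1,\Lambda/2)$-flat intervals with images of width at most $\Lambda$. Their total length is at least $1-Cs/\Lambda$ times the measure of the good set.

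**Step 3: a lower bound for the transition kernel.** The map $(\omega_0,\omega_{2T+1})\mapsto z_{2T+1}$ has Jacobian $|J_{2T+1}|$. By the area formula, the law of $z_{2T+1}$ dominates the measure with density
$$p(z^*)=(2\delta)^{-2}\sum|J_{2T+1}|^{-1},$$
where the sum is over the nondegenerate preimages of $z^*$.

Run the recurrence backwards from $z_{2T+1}=z^*$, with $\omega_{2T+1}$ as parameter. Preimages of $z^*$ correspond to intersections, at $z_T$, of the forward and backward curves. By area preservation, $|J_{2T+1}|$ is the absolute determinant of their tangent vectors there. Steps 1 and 2 apply to the backward curve, with the coordinates interchanged.

Take a forward interval $I$ and a backward interval $I^*$ from Step 2. Their images lift to graphs
$$\{(\xi,h(\xi)):\xi\in U\},\qquad\{(h^*(\zeta),\zeta):\zeta\in U^*\}.$$
The slopes are at most $1/\Lambda$, and $|U|,|U^*|\in[\Lambda/2,\Lambda]$. So $h$ and $h^*$ oscillate by at most 1.

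Hence there are at least $(|U|-2)(|U^*|-2)$ integer pairs $(k,l)$ for which $h^*+k$ maps $\overline{U^*}$ into the interior of $U$, and $h+l$ maps $\overline U$ into the interior of $U^*$. For each pair, $\xi\mapsto h^*(h(\xi)+l)+k$ has a fixed point. These fixed points give distinct preimages of $z^*$. At each of them the determinant is nonzero, with modulus at most
$$(1+Cs/\Lambda)\,\frac{|U||U^*|}{|I||I^*|}.$$
So the pair $I,I^*$ contributes at least $(1-Cs/\Lambda)|I||I^*|(2\delta)^{-2}$ to $p(z^*)$.

Let $u(z)$ be the probability that the forward path from $z$ is good. Define $u^*(z^*)$ likewise for the backward path. These two events involve disjoint sets of noise variables. Sum over $I,I^*$ and average over the frozen noise. The kernel $P$ of $2T+2$ steps then satisfies
$$P(z,dz^*)\ge(1-\eta)\,u(z)u^*(z^*)\,m(dz^*),\qquad\eta=\Lambda^{-1/3}.\tag{6.2}$$
By Lemma 2.2, both $\int(1-u)\,dm$ and $\int(1-u^*)\,dm$ are at most $\beta_0=Cs\Lambda^8\epsilon_L$.

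**Step 4: iteration.** Let $R$ be the nonnegative kernel obtained by subtracting the right side of (6.2) from $P$. For $Y$ as in the statement, $|\int u^*Y\,dm|\le\beta_0$. Since $P$ preserves $m$,
$$\int R|Y|\,dm=\int|Y|\Big(1-(1-\eta)u^*\!\int u\,dm\Big)dm\le\eta\|Y\|_1+2\beta_0.$$
Therefore $\|PY\|_1\le\eta\|Y\|_1+3\beta_0$.

The function $PY$ again has mean zero and modulus at most 1. Applying this to $\lceil60/\kappa\rceil$ consecutive blocks gives the bound $L^{-2}+6\beta_0\le\beta$. Further steps do not increase the $L^1$ norm. ∎

## 7. Proof of Theorems 3 and 4(a)

Call $\phi$ *tame* if $|\phi|\le1$ and $\operatorname{Lip}\phi\le L^A$, where $A>0$ is fixed. By mollification, a function with $\|\phi\|_{C^\alpha}\le1$ lies uniformly within $L^{-3}$ of a smooth tame function with the same mean, with $A=A(\alpha)$. This error is negligible in all our estimates.

For tame functions we use the noise level $\delta_A=L^{-A-10}$. At this level the time $r$ in Proposition 6.1 is bounded by a constant. Both theorems are trivial for bounded $L$.

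*Theorem 4(a).* Apply (5.4) to $g=\phi(z_0)\psi(z_n)$ and average over the noise. The deterministic correlation differs from that of the $\delta_A$-chain by at most $Cn\epsilon_L$. The latter is at most $2\beta$ for $n\ge r$. This argument uses only $f_j\in\mathcal A(L)$. ∎

*Theorem 3.* Put $k=\lceil\kappa n/4\rceil$ and $L=L_k$. Apply Proposition 5.1 to $f_{k+1},\dots,f_n$, with cutoff $W_\theta$, where $\theta=L^{-2+0.9\kappa}$, and with
$$g=\phi\big((F^k)^{-1}z_k\big)\,\psi(z_n).$$
Add noise of size $\delta_A$ only in the last $r$ steps. For $n\ge n_0$ we have $n-k-r\ge0.7n$.

By (H), $\operatorname{Lip}((F^k)^{-1})\le(CL)^k$. So (5.3) gives
$$|X\cdot\nabla g|\le L^{A+1}\delta_A\Big(1+(CL)^k(2L^{-0.45\kappa})^{0.7n}\Big)\le2L^{-9}$$
for large $L$ and $n\ge n_0$, because $0.45\cdot0.7>1/4$.

By (5.2), the noise changes the expectation of $g$ by at most $Cn\theta\log L\le CnL^{-2+\kappa}$. With the noise, the correlation is at most $2\beta$, by Proposition 6.1. ∎

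## 8. Proof of Theorems 4(b) and 2(a)

Let $\|\phi\|_{C^\alpha}\le1$ and $\int\phi\,dm=0$.

**Lemma 8.1.** Let the maps lie in $\mathcal A(L)$, with $L\to\infty$, $L\le N\le L^{2.1}$ and $\exp(-L^{1/200})\le\delta\le1/L$. Then the invariance principle holds for the $\delta$-chain.

*Proof.* Take $\kappa=1/10$. Then $\beta=L^{-1.9}$ and $r\le CL^{1/200}$. Put $\ell=\lfloor N^{1/3}\rfloor$, so that $\ell\le L^{0.7}$ and $r^2=o(\ell)$.

Split the sum of $\phi(z_j)$ over $[(k-1)\ell,k\ell)$ as $\xi_k'+\xi_k$, where $\xi_k'$ consists of the first $r$ terms.

To compute $\mathbb E\xi_k^2$, freeze the noise. The resulting maps still lie in $\mathcal A(L)$. By §7, the covariances at lags from $n_0$ to $\ell$ sum in modulus to at most $C(\ell^2\epsilon_L+\ell\beta)=o(1)$. By (5.5), those at the finitely many smaller lags converge to their values for independent uniform $x_j$. Hence, uniformly in $k$,
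$$\mathbb E\xi_k^2=\ell(\sigma^2+o(1)).$$

Let $\mathcal F_k=\sigma(z_j:j\le k\ell)$. The Markov property and Proposition 6.1 give
$$\|\mathbb E(\xi_k\mid\mathcal F_{k-1})\|_1\le\ell\beta,\qquad\|\mathbb E(\xi_k^2\mid\mathcal F_{k-1})-\mathbb E\xi_k^2\|_1\le\ell^2\beta.$$
The martingale differences $N^{-1/2}(\xi_k-\mathbb E(\xi_k\mid\mathcal F_{k-1}))$ are uniformly $o(1)$. The sum of their conditional variances over $k\le tN/\ell$ tends to $t\sigma^2$ in $L^1$. So the martingale invariance principle [HH] applies to them. The subtracted conditional means have total $L^1$ norm at most $N\beta=o(\sqrt N)$.

The short sums $\xi_k'$ are also separated by at least $r$ steps. Centering them in the same way and using Doob's inequality gives
$$\mathbb E\max_k\Big|\sum_{i\le k}\xi_i'\Big|\le Cr\sqrt{N/\ell}+N\beta=o(\sqrt N).$$
An incomplete block contributes at most $\ell=o(\sqrt N)$. ∎

*Proof of Theorem 4(b).* Replacing $L$ by $\min(L,N)$ preserves the hypotheses, so assume $L\le N\le L^2$. Replace $\phi$ by its tame approximation. A bounded Lipschitz functional of the rescaled path is then a function $g$ of the orbit with $\operatorname{Lip}g\le C\sqrt NL^A$. By (5.4), its expectations for the deterministic system and for the $\delta_A$-chain differ by $o(1)$. Apply Lemma 8.1. ∎

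For Theorem 2(a) we must also control early times, when $L_n$ is small compared with $\sqrt N$. Write $S_n^*=\max_{k\le n}|S_k|$.

**Lemma 8.2.** Fix $A$ and $\kappa$. Let $4\le n\le L^2$, let $\phi$ be tame with mean zero, and let $W$ be the standard cutoff for $f_1,\dots,f_{n-1}\in\mathcal A(L)$. Then for $t>0$,
$$\int W\,(S_n^*-t)_+\,dm\le C\sqrt n\,e^{-t^2/(Cn)}+CnL^{-2+\kappa}.$$

*Proof.* For the $\delta_A$-chain, let $\mathbb E_j$ denote conditioning on $z_0,\dots,z_j$, with $\mathbb E_j=\mathbb E$ for $j<0$. Write
$$\phi(z_j)=\sum_{i=0}^{r-1}(\mathbb E_{j-i}-\mathbb E_{j-i-1})\phi(z_j)+\mathbb E_{j-r}\phi(z_j).$$
For each $i$, the summands are martingale differences in $j$, bounded by 2. The last term has $L^1$ norm at most $\beta$. Since $r\le C$, the maximal Azuma–Hoeffding inequality gives the stated bound for $\mathbb E(S_n^*-t)_+$.

Transfer it to the deterministic system by (5.1). The cost is at most $CL\delta_A(nL^A+n^2L^2)\le n\beta$. ∎

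**Lemma 8.3.** If the maps lie in $\mathcal A(L)$, $N\ge4$ is a power of 2, and $N\epsilon_L\le1$, then $\int S_N^*\,dm\le C\sqrt N$.

*Proof.* We may assume that $\phi$ is tame. For a dyadic interval $I\subset[0,N)$ with $|I|\ge4$, let $S_I^*$ and $W_I$ be the maximal sum and the standard cutoff on $I$. Call $I$ *bad* if $W_I<1$. By Lemma 5.2 this has probability at most $C|I|\epsilon_L\le C|I|/N$.

Let $E_I$ be the event that the parent of $I$ is bad. For $I=[0,N)$ let $E_I$ be the whole space. Start from $[0,N)$ and repeatedly bisect bad intervals of length greater than 4. This gives
$$S_N^*\le\sum_I\mathbf 1_{E_I}W_IS_I^*+4\,\#\{\text{bad intervals of length }4\}.$$
The last term has bounded expectation.

Apply Lemma 8.2 with $\kappa=1/10$ and $t=(|I|N)^{1/4}$:
$$\int\mathbf 1_{E_I}W_IS_I^*\,dm\le C\Big(\frac{t|I|}N+\frac{|I|^2}{t^3}+|I|L^{-1.9}\Big)\le C\big(|I|^{5/4}N^{-3/4}+|I|L^{-1.9}\big).$$
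Summing over all dyadic $I$ gives $C(\sqrt N+NL^{-1.9}\log N)$. This is at most $C\sqrt N$, since $N\le L^2$. ∎

*Proof of Theorem 2(a).* The hypothesis implies $n\epsilon_{L_n}\to0$. So Lemma 8.3 applies on $[2^i,2^{i+1})$, with $L=L_{2^i}$, for all large $i$. Summing, $\int S_n^*\,dm=O(\sqrt n)$.

Fix $\eta>0$. Theorem 4(b) applies on $[\eta N,N]$. The times before $\eta N$ change the rescaled path by $O(\sqrt\eta)$ in expected sup norm. Let $N\to\infty$ and then $\eta\to0$. ∎

## 9. The standard map beyond time $L^2$

Now let $f(x)=2x+L\sin2\pi x$, which lies in $\mathcal A(L)$ for large $L$. For $N\ge L^2$, Lemma 5.2 no longer shows that the standard cutoff retains most orbits. We bound $H^{-1}$ in another way.

Put $M=2\pi L+4$ and, for $i\le j$,
$$A_j=\begin{pmatrix}v_j&-1\\1&0\end{pmatrix},\qquad T_{i,j}=A_{j-1}\cdots A_i,\qquad g(i,j)=g(j,i)=\log_M\|T_{i,j}\|.$$
Here $2\times2$ matrices carry the Euclidean operator norm. Then $g$ is a semimetric with $g(i,j)\le|i-j|$.

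**Cancellation estimate** ([O, §3]; reproved in [S, Appendix A]). There are $\delta_0\in(0,1)$ and $\gamma,C>0$ such that, for all large $L$, all $i$ and all $n\ge1$,
$$m\big\{\min(g(i-n,i),g(i,i+n))\ge(1-\delta_0)n,\ \ g(i-n,i+n)\le\delta_0n\big\}\le Ce^{-\gamma n}.\tag{9.1}$$

The number $2\log\|T_{i,j}\|$ is the distance between $T_{0,i}^{-1}o$ and $T_{0,j}^{-1}o$ in the hyperbolic plane, where $o=\sqrt{-1}$. That plane is Gromov hyperbolic. So for large $L$ the products $(p|q)_i=\frac12(g(p,i)+g(i,q)-g(p,q))$ satisfy
$$(p|q)_i\ge\min\{(p|l)_i,(l|q)_i\}-1.\tag{9.2}$$
Using (9.2) to localize a cancellation, as in Step 2 below, is also an idea from [O, S].

**Proposition 9.1.** There is $c\in(0,0.1]$ such that, uniformly for $L\le N\le L^{2+c}$, with probability tending to 1 the matrix $H$ is invertible and $\|H^{-1}\|\le\exp(L^{1/300})$.

*Proof.* Put $\eta=\delta_0/4$ and $k=\lceil\log^2L\rceil$. Discarding a set of measure $o(1)$, assume that the event in (9.1) occurs for no $1\le i\le N+1$ and $n\ge k$.

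Call an interval of times *$D$-regular* if, for all $p\le i\le q$ in it,
$$g(p,q)\ge(1-\eta)(q-p)-D,\qquad g(p,q)\ge g(p,i)+g(i,q)-D.$$

**Step 1: intervals without defects.** Let $\psi=1-\log_M\max(|f'|,1/M)$. Then $0\le\psi\le2$, $\operatorname{Lip}\psi\le L^3$ and $\int\psi=O(1/\log L)$. Call $j$ a *defect* if
$$|v_jv_{j+1}|<16\qquad\text{or}\qquad\sum_{j\le l<j+k}\psi(x_l)>\eta k/2.$$
Apply Lemma 8.2 to $(\psi-\int\psi)/2$, with $n=k$, $t=\eta k/10$ and $\kappa=c/2$. Together with Lemma 5.2, this bounds the probability that $j$ is a defect by
$$C(k\epsilon_L+e^{-k/C}+L^{-2+c/2})\le L^{-2+c}.$$
So with probability tending to 1 there are fewer than $L^{3c}$ defects in $[1,N]$.

We claim that $[a,b]$ is $2k$-regular if $[a,b)$ has no defect. Let $\Delta(p,q)=(T_{p,q})_{11}$, the determinant of $H$ restricted to $[p,q)$. The three-term recurrence and $|v_jv_{j+1}|\ge16$ give, by induction,
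$$|\Delta(p,q)|\ge\tfrac12|v_{q-1}||\Delta(p,q-1)|,\qquad|\Delta(p,q)|\ge\tfrac12|v_p||\Delta(p+1,q)|.\tag{9.3}$$
Also $|v_j|\ge16/M$. Therefore
$$g(p,q)\ge\sum_{p\le l<q}(1-\psi(x_l)-\log_M2)\ge(1-\eta)(q-p)-2k.$$
The other entries of $T_{p,q}$ are, up to sign, determinants with one or both end sites removed. So (9.3) gives $\|T_{p,q}\|\le M^2|\Delta(p,q)|$. For $p<i<q$,
$$\Delta(p,q)=\Delta(p,i)\Delta(i,q)-\Delta(p,i-1)\Delta(i+1,q),$$
and by (9.3) the second product is at most a quarter of the first in modulus. Thus $g(p,q)\ge g(p,i)+g(i,q)-5$, which proves the claim.

**Step 2: gluing.** Suppose that $[a,i]$ and $[i,b]$ are $D$-regular, with $D\ge2k$. Put $n=\lceil8D/\delta_0\rceil$. We claim that $(p|q)_i\le n$ whenever $a\le p\le i\le q\le b$.

Suppose not. Then $p'=i-n>p$ and $q'=i+n<q$. Regularity gives
$$(p|p')_i,\ (q|q')_i\ge(1-\eta)n-3D/2.$$
Two applications of (9.2) yield $(p'|q')_i\ge(1-\eta)n-2D$. Hence
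$$g(p',q')\le2\eta n+4D\le\delta_0n.$$
But $g(p',i),g(i,q')\ge(1-\delta_0)n$ by regularity. This is an excluded event, so the claim holds.

The claim and the triangle inequality show that $[a,b]$ is $(2D+2n)$-regular. It is therefore $C_1D$-regular, with $C_1$ depending only on $\delta_0$.

**Step 3: induction on the number of defects.** If $[a,b)$ has fewer than $2^h$ defects, then $[a,b]$ is $2kC_1^{2h}$-regular. The case $h=0$ is Step 1. For the inductive step, choose a median defect $i$ and glue $[a,i]$, $[i,i+1]$ and $[i+1,b]$.

Choose $c$ small in terms of $C_1$. Then, with probability tending to 1, $[1,N+1]$ is $D$-regular with $D=L^{1/400}$.

**Step 4: the inverse.** Let $T=T_{1,N+1}$ and $n=\lceil4D\rceil$. With probability $1-O(n/L)$, we have $|v_j|\ge3$ for the first and last $n$ indices of $[1,N]$. Then $|T_{1,n+1}e_1|\ge2$.

Let $s$ be a unit vector with $|Ts|=\|T\|^{-1}$. By regularity,
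$$|T_{1,n+1}s|\le\|T_{n+1,N+1}\|/\|T\|\le M^{2D-(1-\eta)n}\le1.$$
Decomposing $e_1$ along $s$ and $s^\perp$ gives $|\langle e_1,s^\perp\rangle|\ge M^{-n}$.

The unit vector $w=Ts^\perp/\|T\|$ is the one most contracted by $T^{-1}$. The same argument backwards in time, applied to $e_2$, gives $|\langle e_1,w\rangle|=|\langle e_2,w^\perp\rangle|\ge M^{-n}$. Since $g(1,N+1)\ge N/2-D\gg n$,
$$|\det H|=|T_{11}|\ge M^{-2n}\|T\|-1\ge M^{-2n-1}\|T\|.$$
For $i\le j$, Cramer's rule and regularity now give
$$|G_{ij}|=\frac{|\Delta(1,i)\,\Delta(j+1,N+1)|}{|\det H|}\le M^{2D+2n+1}.$$
So $\|G\|\le NM^{2D+2n+1}\le\exp(L^{1/300})$. ∎

*Proof of Theorem 5.* For $N\le L$ use Theorem 4(b). Otherwise put $R=\exp(L^{1/300})$ and
$$W(x)=\chi\Big(2R\min_{|u|=1}|H(x)u|\Big).$$
The minimum equals $1/\|G\|$ when $H$ is invertible, and it is $CL$-Lipschitz in $x$. So Proposition 5.1 applies with $a=2R$ and $b=CLR$. By Proposition 9.1, $\mu_0(W<1)\to0$.

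Take $\delta=\exp(-L^{1/200})$. Then $\delta R^2$ tends to zero faster than any power of $L$. Replace $\phi$ by its tame approximation. By (5.2), bounded Lipschitz functionals of the rescaled path have asymptotically equal expectations for the standard map and for the $\delta$-chain. Lemma 8.1 completes the proof. ∎

*Proof of Corollary 6.* We use the reduction in [BDZ]. With $L=\varepsilon^{-\tau}$, the positions satisfy $x_{n+1}+x_{n-1}=2x_n+L\sin2\pi x_n$, and
$$w_N-w_0=\varepsilon\sum_{n<N}\sin2\pi x_n.$$
The law of $(x_1,x_0)$ tends to $m$ in total variation, and $N=\lfloor\varepsilon^{-2}\rfloor\le L^{2/\tau}$. Apply Theorem 5, or Theorem 4(b) if $\tau>1$, to $\phi(x,y)=\sin2\pi y$, for which $\sigma^2=1/2$. ∎
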